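# Reality conditions and global existence for perturbed complex solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what happens to a complex multi-soliton solution of the Korteweg–de Vries equation when its initial profile is perturbed. Near any bounded nondegenerate multi-soliton with real spectral parameters, and outside a thin sector of values of one scattering coefficient, the solution exists for all times if and only if the solitonic parts of its conserved charges are real. Otherwise it blows up in both time directions. No $\mathcal{PT}$-symmetry is assumed, but $\mathcal{PT}$-symmetric perturbations are always global. For degenerate multi-solitons of any order, a real spectrum is again sufficient, and it is necessary unless velocities coincide. For small data the sign of the real part of the mass generically decides between the two alternatives. We also compute the time-delays of the global solutions, including the effect of radiation.

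## 1 Introduction

The solitons of the Korteweg–de Vries (KdV) equation
$$u_t+6uu_x+u_{xxx}=0 \tag{1.1}$$
survive collisions, which merely displace them. Cen, Correa and Fring [1] computed these displacements for the complex solutions of [2, 3]. They proposed a logarithmic law for degenerate $N$-solitons, which has been checked up to $N=10$ [4]. They also argued that $\mathcal{PT}$-symmetry, combined with the asymptotic separation into single solitons, makes every conserved charge real.

That argument concerns explicit solutions. It cannot be applied as it stands to nearby initial data, because a complex solution need not live long enough to separate. The charges control no norm, and examples of blow-up are known [5, 6]. Inverse scattering has been formulated for complex potentials [7, 8], but the positivity that makes the real Marchenko equation solvable is lost. Smallness does not replace it, since the reflection coefficient of a generic potential equals $-1$ at zero energy, however weak the potential. We know of no earlier criterion for global existence near a complex soliton of (1.1).

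Here we show that reality is this criterion. Our main result, Theorem 2, turns the reality statement of [1] into a necessary and sufficient condition on an infinite-dimensional set of data. It rests on two estimates. The first restores positivity at zero energy by means of an analytic multiplier. The second controls a degenerate soliton uniformly in time while its spectral parameter splits.

The second estimate also gives the displacement law of [1] for arbitrary multiplicities and in the presence of radiation (Theorem 1). This part has close precedents. Logarithmic asymptotics of pure multiple-pole solutions were obtained by Schiebold [9], see also [10], and the shift caused by real radiation is classical [11].

Section 2 sets up the scattering problem and derives the time-delays. Section 3 states and proves the reality conditions, and section 4 lists what remains open. Two longer computations are placed in appendices.

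## 2 Time-delays for solitons with radiation

### 2.1 Generalities

A *solution* is a smooth map from a time interval to the complex Schwartz space that satisfies (1.1). It *blows up* if $\sup_x|u|\to\infty$ in finite time. We write $\tilde f(z)=f(-z)$ and $W[f,g]=f_xg-fg_x$.

The facts we need from direct scattering theory [12] do not use the reality of $u$; compare [7, 8]. For $\operatorname{Re}z\ge0$ let $\psi_\pm=e^{\mp zx/2}m_\pm$ solve $\psi_{xx}+u\psi=z^2\psi/4$, with $m_\pm\to1$ as $x\to\pm\infty$. Put
$$D=W[\psi_-,\psi_+]=z-\int um_+dx,\qquad b=W[\psi_-,\tilde\psi_+]=-\int ue^{zx}m_-dx, \tag{2.1}$$
where $b$ is defined for $z=i\xi\in i\mathbb R$. Then $b(0)=D(0)$ and $D\tilde D-b\tilde b=-z^2$.

We call $u$ *admissible* if $D$ has no zero on $i\mathbb R$, except possibly a simple one at $0$. There are then finitely many zeros $\alpha$ with $\operatorname{Re}\alpha>0$. We call them the *parameters* of $u$; the numbers $-\alpha^2/4$ are the eigenvalues of $-\partial_x^2-u$. The *velocity* of $\alpha$ is $v(\alpha)=\operatorname{Re}\alpha^3/\operatorname{Re}\alpha$.

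Near a zero of order $n$ we have $\psi_-=\beta\psi_++O((z-\alpha)^n)$, where $\beta(z)=\psi_-(x_1,z)/\psi_+(x_1,z)$ and $x_1$ is any point with $\psi_+(x_1,\alpha)\neq0$. Define $T=z/D$ and
$$R_+=-b/D,\quad R_-=-\tilde b/D\quad\text{on }i\mathbb R,\qquad R_\pm=T\beta^{\pm1}\quad\text{near the parameters}.$$
On $i\mathbb R$ the $R_\pm$ are Schwartz functions and $1-R_\pm\tilde R_\pm=T\tilde T$.

Along a solution $D$ is constant, while $b$ and $\beta$ are multiplied by $e^{z^3t}$. From now on all scattering data refer to the initial value $u_0$. With $E=e^{z^3t-zx}$ we have
$$Tm_\mp=\tilde m_\pm+R_\pm E^{\pm1}m_\pm\qquad\text{on }i\mathbb R. \tag{2.2}$$

We identify $L^2(0,\infty)$ with the Hardy space $H^2$ of the right half-plane by the Laplace transform. Let $\Gamma$ consist of $i\mathbb R$, oriented upwards, and small anticlockwise circles around the parameters. Let $H_\pm(x,t)$ be the Hankel operator with kernel $F_\pm(s+s')$, where
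$$F_\pm(s)=\frac1{2\pi i}\int_\Gamma R_\pm E^{\pm1}e^{-zs}dz,\qquad \tau_\pm=\det(1+H_\pm).$$
For real data this operator language is developed in [13].

Let $M=\kappa+f$ with $f\in H^2$ and $\kappa\in\{0,1\}$. By Fourier inversion, the Marchenko equation $(1+H_\pm)f=-\kappa F_\pm$ is equivalent to
$$G:=\tilde M+R_\pm E^{\pm1}M\ \in\ \kappa+H^2+\big(\text{principal parts of }R_\pm E^{\pm1}M\text{ at the parameters}\big). \tag{2.3}$$
We use the following result of Dyson and Pöppe [14]. Where $\tau_\pm\ne0$, the solution with $\kappa=1$ satisfies $f|_{s=0}=\pm2(\ln\tau_\pm)_x$, and $2(\ln\tau_\pm)_{xx}$ solves (1.1). These identities are analytic in $F_\pm$, so they hold for complex kernels.

**Lemma 1.** *Let $u_0$ be admissible. Then $\tau_+$ and $\tau_-$ have the same real zeros. The maximal solution is $u=2(\ln\tau_+)_{xx}$, on the largest time interval around $0$ that is free of such zeros. It blows up at each finite endpoint.*

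*Proof.* Let $M$ solve (2.3) with the upper sign. It is smooth on $i\mathbb R$, because $F_+$ decays rapidly. If $T(0)=0$, then $R_+(0)=-1$ and $G(0)=0$. In all cases, therefore, $M'=G/T$ lies in $\kappa+H^2$.

The identities $R_-/T=-\tilde R_+/\tilde T$ and $1-R_+\tilde R_+=T\tilde T$ give $\tilde M'+R_-E^{-1}M'=TM$. Moreover $M'=\beta EM+O((z-\alpha)^n)$ at each parameter. Hence $M'$ solves (2.3) with the lower sign, and the construction is reversible.

For $\kappa=0$ this proves the first claim. Since $H_\pm\to0$ as $x\to\pm\infty$, the zeros are bounded in $x$ for bounded $t$, so the times at which they occur form a closed set. For $\kappa=1$, comparing the coefficients of $1/z$ gives $(\ln\tau_+)_{xx}=(\ln\tau_-)_{xx}$. Away from those times $u$ is thus a Schwartz solution.

Conversely, for $u_0$, and for any solution at any time of its existence, $m_+$ solves (2.3) by (2.2), with $f|_{s=0}=-\int_x^\infty u$. Integrating from $+\infty$ yields
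$$\tau_+(x,t)=\exp\Big[\tfrac12\int_x^\infty(y-x)u(y,t)\,dy\Big]\neq0 .$$
This gives the initial condition, uniqueness and maximality. At a finite endpoint the exponent diverges for some $x$, while the contribution of large $y$ stays bounded. So $u$ blows up. ∎

### 2.2 Properties of the soliton part

Write $H_+=H_{\rm rad}+H_{\rm sol}$ for the contributions of the axis and of the circles. Suppose that the distinct parameters $\alpha_j$ are real, with multiplicities $n_j$, and set
$$C_j^\pm=\lim_{z\to\alpha_j}\Big(\frac{z-\alpha_j}{z+\alpha_j}\Big)^{n_j}R_\pm(z)\prod_{\alpha_l>\alpha_j}\Big(\frac{\alpha_j-\alpha_l}{\alpha_j+\alpha_l}\Big)^{2n_l}.$$
A *real $\Lambda$-deformation* of these data is a meromorphic function that differs from $R_+$ by at most $\Lambda$ on the circles, and whose poles inside the $j$-th circle are real, are $n_j$ in number with multiplicity, and lie within $\Lambda$ of $\alpha_j$.

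**Lemma 2.** *Fix $0<c<K$, a small $d_0>0$ and sufficiently small circles. Build $H_{\rm sol}$ from a real $\Lambda$-deformation, and let $s_i$ be its singular values. If $t>0$, $q=\Lambda+1/t$ is small, $ct\le x_0\le Kt$, and $x$ is complex with $|x-x_0|\le1$, then*
$$\det(1+H_{\rm sol})=\tau_*\Big[\prod_k(1+Y_k)+O(q)\prod_k(1+|Y_k|)\Big],\qquad \prod_i(1+s_i)\le C|\tau_*|\prod_k(1+|Y_k|).$$
*Here $\ln\tau_*$ is affine in $x$. The products over $k$ are empty unless $|x_0/t-\alpha_j^2|<d_0$ for some $j$. In that case $k=1,\dots,n_j$ and*
$$Y_k=(-1)^{k-1}C_j^+\,y_k\,e^{\alpha_j^3t-\alpha_jx},$$
*with $y_k>0$ independent of $x$. For $\Lambda=0$,*
$$y_k=\frac{(k-1)!}{(n_j-k)!}\big[2\alpha_j(3\alpha_j^2t-x_0)\big]^{n_j+1-2k}.$$

The proof is in appendix A. The factors $1+Y_k$, and their analogues for $t\to-\infty$, satisfy $|1+Y_k|\ge c'(1+|Y_k|)$ near the real $x$-axis provided that
$$(-1)^{k-1}C_j^\pm\notin(-\infty,0)\qquad\text{for all }j\text{ and }1\le k\le n_j. \tag{2.4}$$

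By a *multi-soliton* we mean a solution $U$ with $b=0$ and
$$D=za(z),\qquad a(z)=\prod_j\Big(\frac{z-\alpha_j}{z+\alpha_j}\Big)^{n_j},\qquad\alpha_j>0,\qquad N=\sum_jn_j\ge0 .$$
It is *nondegenerate* if all $n_j=1$, and *bounded* if it is bounded on $\mathbb R^2$. Bounded examples are $U=0$, the real $N$-solitons, the one-solitons
$$u_{i\theta;\alpha}=\tfrac{\alpha^2}2\operatorname{sech}^2\tfrac12(\alpha x-\alpha^3t+i\theta),\qquad|\theta|<\pi,$$
and the degenerate two-solitons $u_{i\theta,i\phi;\alpha,\alpha}$ of [1, 3] with $\sin\theta\,(\phi+\sin\theta)>0$.

A bounded multi-soliton satisfies (2.4). Otherwise, by Lemma 2, it would converge near $|Y_k|=1$ to the unbounded profile $u_{i\pi;\alpha}$.

Consequently, given a bounded multi-soliton and $v_0,X>0$, all its real $\Lambda$-deformations with $\Lambda$ small obey
$$\|(1+H_{\rm sol})^{-1}\|\le C\qquad\text{for }t\ge0,\ x\ge v_0t-X. \tag{2.5}$$
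For large $t$ and $x\le Kt$ this follows from Lemma 2 and the general bound $\|(1+H)^{-1}\|\le\prod_i(1+s_i)/|\det(1+H)|$. If $K$ is large, $H_{\rm sol}$ is small for large $x\ge Kt$. The remaining set of $(x,t)$ is compact, and there continuity suffices.

### 2.3 Displacements and time-delays

**Theorem 1.** *Let $u$ be a global solution with admissible data, real parameters and (2.4). For each $c>0$, uniformly in $x/t\ge c$ as $t\to\pm\infty$,*
$$u=\sum_j\sum_{k=1}^{n_j}2\big[\ln(1+Y^\pm_{jk})\big]_{xx}+O\Big(\frac{\ln|t|}{|t|}\Big),$$
$$Y_{jk}^\pm=(-1)^{k-1}C_j^\pm\frac{(k-1)!}{(n_j-k)!}\,(4\alpha_j^3|t|)^{n_j+1-2k}\,e^{\pm(\alpha_j^3t-\alpha_jx)}.$$

*Proof.* The reflection $(x,t)\to(-x,-t)$ exchanges the two signs, so let $t\to+\infty$. For $x\ge ct$ the phase in the kernel of $H_{\rm rad}$ has no stationary point. Integration by parts shows that $H_{\rm rad}$ and its $x$-derivatives are $O(t^{-\infty})$ in trace norm. For $x\ge Kt$ both sides of the claim are then negligible.

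For $x\le Kt$ use Lemma 2 with $\Lambda=0$ and Cauchy's estimates in $x$. They show that $(1+H_{\rm sol})^{-1}$ and its $x$-derivatives are bounded, so that $H_{\rm rad}$ changes $u$ by $O(t^{-\infty})$. They also give $u=\sum_k2[\ln(1+Y_k)]_{xx}+O(1/t)$ at $x=x_0$.

If $|x_0-\alpha_j^2t|\le C\ln t$, replacing $3\alpha_j^2t-x_0$ by $2\alpha_j^2t$ costs $O(\ln t/t)$. Outside these windows, with $C$ large, all terms in both sums are $O(1/t)$. ∎

Each summand is a translate of a complex one-soliton. To compare the two time directions write $T=T_0/a$. As $T_0$ has neither zeros nor poles in $\operatorname{Re}z>0$, Cauchy's formula gives
$$\ln T_0(z)=\frac z{2\pi}\int\frac{\ln(1-R_+\tilde R_+)(i\xi)}{z^2+\xi^2}\,d\xi, \tag{2.6}$$
with the branch that is continuous for $\xi\ne0$ and vanishes at infinity.

The lateral displacement of the constituent $(j,k)$ between the times $-|t|$ and $|t|$ involves only the product $C_j^+C_j^-$, from which $\beta$ cancels:
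$$(\Delta_x)_{jk}=\frac2{\alpha_j}\bigg\{\ln\Big[\frac{(k-1)!}{(n_j-k)!}(4\alpha_j^3|t|)^{n_j+1-2k}\Big]+\sum_{l\ne j}n_l\operatorname{sgn}(\alpha_j-\alpha_l)\ln\Big|\frac{\alpha_j+\alpha_l}{\alpha_j-\alpha_l}\Big|+\ln|T_0(\alpha_j)|\bigg\}.$$
The time-delay is $-(\Delta_x)_{jk}/\alpha_j^2$. The first term is the law proposed in [1], the second is the sum of two-body shifts, and the third is due to radiation. In addition the phase $\theta$ changes by $-2\arg T_0(\alpha_j)$. Complex radiation can therefore alter the shape of a soliton permanently.

## 3 Reality conditions for global existence

### 3.1 The criterion

By the trace formulae [15], the conserved charges are the coefficients in $\ln T\sim\sum_nI_nz^{1-2n}$. Each is the sum of a radiative part, read off from (2.6), and a solitonic part
$$I_n^{\rm sol}=\frac2{2n-1}\sum_\alpha\alpha^{2n-1},$$
where parameters are counted with multiplicity. For multi-solitons these are the charges found in [1]. Their generating function is $\ln\prod_\alpha\frac{z+\alpha}{z-\alpha}$, so they are all real exactly when the parameters are closed under complex conjugation.

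Fix a bounded multi-soliton $U$. For a Schwartz function $u_0$ define
$$\varepsilon=\int(1+|x|)^2\,|u_0(x)-U(x,0)|\,dx,\qquad\gamma=(-1)^ND(0).$$
If $\psi_0$ is the Jost solution $\psi_+$ of $U(\cdot,0)$ at $z=0$, then $\gamma=-\int(u_0-U)\psi_0^2\,dx+O(\varepsilon^2)$. We exclude a thin sector by requiring
$$|\operatorname{Re}\gamma|\ge\delta|\gamma|. \tag{3.1}$$
The value $\gamma=0$ is allowed.

**Theorem 2.** *For every bounded multi-soliton $U$ and every $\delta\in(0,1]$ there is $\varepsilon_0>0$ such that the following holds for all $u_0$ with $\varepsilon<\varepsilon_0$ and (3.1).*

*(a) If all parameters of $u_0$ are real, the solution exists for all $t\in\mathbb R$, and Theorem 1 applies to it.*

*(b) Suppose that some parameter is not real, and that each non-real parameter is simple and shares its velocity with no other parameter. Then the solution blows up at a positive and at a negative time.*

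*For nondegenerate $U$ the proviso in (b) is automatic, and*
$$u\text{ is global}\iff\text{all parameters are real}\iff\text{all }I_n^{\rm sol}\text{ are real}.$$

We note three consequences for nondegenerate $U$.

1. **$\mathcal{PT}$-symmetry prevents blow-up.** If $u_0(-x)=\overline{u_0(x)}$, then $D(\bar z)=\overline{D(z)}$. So $\gamma$ and all $I_n^{\rm sol}$ are real. Every $\mathcal{PT}$-symmetric $u_0$ close to $U$ is global, with no further condition.

2. **Generic perturbations blow up.** Let $N\ge1$, let $\psi_j$ be the eigenfunction belonging to $\alpha_j$, and take $u_0=U+\lambda g$ with $\lambda$ real. To first order $\alpha_j^2/4$ moves by $\lambda\int g\psi_j^2/\int\psi_j^2$. If this ratio is not real and $\operatorname{Re}\int g\psi_0^2\ne0$, the solution blows up for all small $\lambda\neq0$. This covers every $g$ outside two real hyperplanes.

3. **The mass decides for small data.** Take $U=0$, $u_0=\lambda g$ with $\lambda>0$ small, and $\mu=\int g$. If $\operatorname{Re}\mu<0$ there is no parameter, and the solution is global. If $\operatorname{Re}\mu>0$ there is one parameter, equal to $\lambda\mu+O(\lambda^2)$, and the solution blows up whenever $\operatorname{Im}\mu\ne0$.

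### 3.2 The scattering data near zero energy

In sections 3.2–3.4 constants depend only on $U$ and $\delta$.

The Volterra estimates $|m_\pm|\le C(1+|x|)$ and $|\partial_zm_\pm|\le C(1+x^2)$ of [12] hold on bounded sets of our weighted space. By (2.1), $D-z$, $b$ and their first $z$-derivatives are bounded holomorphic functions of the potential on such sets. Hence $D-za$, $b$ and their first derivatives are $O(\varepsilon)$, uniformly in $z$. Since $a(0)=(-1)^N$,
$$D/a=z+\gamma+O(\varepsilon|z|),\qquad b/a,\ \tilde b/a=\gamma+O(\varepsilon|z|). \tag{3.2}$$
These estimates hold on $i\mathbb R$, and the first also holds on a fixed half-disc around $0$.

By (3.1), $|z+\gamma|\ge c(|z|+|\gamma|)$ on $i\mathbb R$, so $u_0$ is admissible. Rouché's theorem locates all its parameters:

- There are $n_j$ *large* parameters near each $\alpha_j$. On a fixed circle around $\alpha_j$, the functions $R_\pm$ change by $O(\varepsilon)$.
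- If $\operatorname{Re}\gamma<0$, and only then, there is also one simple *small* parameter $\alpha_0=-\gamma(1+O(\varepsilon))$.

For nondegenerate $U$ the parameters are thus simple and have distinct velocities. No two are conjugate, so the last assertion of Theorem 2 follows from (a) and (b).

For $U$ we have $\psi_-=(-1)^N\psi_+$ at $z=0$. So $\beta(\alpha_0)$ and $D'(\alpha_0)$ both equal $(-1)^N+O(\varepsilon)$, and
$$c_0^\pm:=\operatorname{Res}_{\alpha_0}R_\pm=\alpha_0(1+O(\varepsilon)). \tag{3.3}$$

Put $w=|z|/(|z|+|\gamma|)$ and $R_\gamma=-\gamma/(\gamma+z)$, the reflection coefficient of a point potential. By (3.2), both $R=R_\pm$ satisfy
$$R=R_\gamma+O(\varepsilon w),\qquad1-R\tilde R=\frac{z^2}{z^2-\gamma^2}\,(1+O(\varepsilon))\qquad\text{on }i\mathbb R. \tag{3.4}$$
These estimates are unaffected if $\gamma$ is multiplied by $1+O(\varepsilon)$. When $\alpha_0$ exists we therefore redefine $\gamma=-\alpha_0$, and (3.1) still holds with $\delta/2$.

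### 3.3 A positivity estimate

Although $\sup|R|$ can be much larger than $1$, the usual vanishing argument [16] can be repaired by inserting a multiplier. The device is analogous to the positive-real multipliers of control theory. For $f\in H^2$ let $f^\sharp(z)=\overline{f(\bar z)}$ and $\|f\|_*=\|zf/(z+1)\|$. This norm controls $f$ on compact subsets of $\operatorname{Re}z>0$.

**Lemma 3.** *Let $R$ satisfy (3.4) with $|\gamma|\le1$ and $\varepsilon$ small. Suppose that either $\operatorname{Re}\gamma\ge\delta|\gamma|/2>0$, or $\gamma$ is real and $\gamma\le0$. In the first case put*
$$h=\frac{z+\gamma}{z+\gamma_1},\qquad\gamma_1=\frac{|\gamma|^2}{\operatorname{Re}\gamma},$$
*and in the second put $h=1$. Then for all real $x,t$ and all $f\in H^2$,*
$$Q(f):=\operatorname{Re}\frac1{2\pi}\int h\,(\tilde f+RE^{-1}f)\,f^\sharp\,d\xi\ \ge\ c\|f\|_*^2 .$$

*Proof.* On the axis $f^\sharp=\overline{\tilde f}$, $|E|=1$ and $\tilde E=\bar E$. Averaging over $\pm\xi$ gives
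$$Q=\frac1{4\pi}\int\Big[\operatorname{Re}h\,|\tilde f|^2+\operatorname{Re}\tilde h\,|f|^2+2\operatorname{Re}\big(\sigma E^{-1}f\overline{\tilde f}\big)\Big]d\xi,\qquad\sigma=\tfrac12\big(hR+\overline{\tilde h\tilde R}\big).$$
The integrand is a Hermitian form in $(f,\tilde f)$ with bounded coefficients. Since $w\ge|z|/(|z|+1)$, it suffices to show that $\operatorname{Re}h>0$ and that the determinant $\operatorname{Re}h\operatorname{Re}\tilde h-|\sigma|^2$ is at least $cw^2$. This is clear for $\gamma=0$, so let $\gamma\neq0$.

First take $R=R_\gamma$, and call the resulting function $\sigma_\gamma$. For $\gamma<0$ we have $\sigma_\gamma=R_\gamma$, and the determinant is $\xi^2/(\xi^2+\gamma^2)$. In the other case
$$\operatorname{Re}h=\frac{|\gamma|^2+\xi^2+\xi\operatorname{Im}\gamma}{\gamma_1^2+\xi^2}>0,\qquad\sigma_\gamma=-\frac{\operatorname{Re}\gamma}{\gamma_1+z},$$
$$\operatorname{Re}h\operatorname{Re}\tilde h-|\sigma_\gamma|^2=\frac{\xi^2(\xi^2+|\gamma|^2)}{(\xi^2+\gamma_1^2)^2}.$$
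As $\gamma_1\le2|\gamma|/\delta$, both determinants are at least $cw^2$.

In general let $r=R-R_\gamma=O(\varepsilon w)$. The second estimate in (3.4) says that $R\tilde R-R_\gamma\tilde R_\gamma=O(\varepsilon w^2)$. Because $R_\gamma=-1+O(w)$, it implies $r+\tilde r=O(\varepsilon w^2)$. Using $h=h(0)+O(w)$ we obtain
$$\sigma=\sigma_\gamma+i\operatorname{Im}(h(0)r)+O(\varepsilon w^2).$$
Finally $\operatorname{Im}\sigma_\gamma=O(w)$, so $|\sigma|^2=|\sigma_\gamma|^2+O(\varepsilon w^2)$. For small $\varepsilon$ the lower bound survives. ∎

### 3.4 Real parameters imply global existence

By reflection it suffices to treat $t\ge0$. Choose $v_0>0$ below all $\alpha_j^2$, and take the circles around the $\alpha_j$ so small that $v(z)>v_0$ on them.

**The region $x\le v_0t-X$.** Suppose that $(1+H_-)f=0$. Multiply (2.3) by $hf^\sharp$ and close the contour to the right. This gives
$$Q(f)=-\operatorname{Re}\sum\operatorname{Res}\big(hR_-E^{-1}ff^\sharp\big).$$
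If $\alpha_0$ exists, it is real and $h=1$. Its contribution is $-\operatorname{Re}c_0^-\,E(\alpha_0)^{-1}|f(\alpha_0)|^2$, which is nonpositive by (3.3). On the other circles $|E^{-1}|\le e^{-X\operatorname{Re}z}$. Lemma 3 yields
$$c\|f\|_*^2\le Ce^{-c'X}\|f\|_*^2 .$$
Fix $X$ large, independently of $\varepsilon$. Then $f=0$, so $\tau_-\ne0$.

**The region $x\ge v_0t-X$.** Let $H_{\rm sol}$ now contain only the large parameters. They form a real $\Lambda$-deformation of the data of $U$, with $\Lambda\to0$ as $\varepsilon\to0$. So (2.5) holds.

By (3.3) and (3.4), $H_+-H_{\rm sol}$ differs by $O(\varepsilon)$ in norm from the operator built from $R_\gamma$, including its pole at $\alpha_0$ if present. The contour for that operator can be moved to $\operatorname{Re}z=\sqrt{v_0}$, because $E$ is bounded in the intervening strip. On this line $|E|\le e^{\sqrt{v_0}X}$ and $R_\gamma=O(\varepsilon)$. Hence $\|H_+-H_{\rm sol}\|=O(\varepsilon)$, and (2.5) gives $\tau_+\ne0$ for small $\varepsilon$.

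By Lemma 1 the solution is global. It remains to check (2.4) for $u_0$. For $\alpha_0$ it follows from (3.3), and for $n_j=1$ from continuity. For $n_j\ge2$ it says that the $C_j^\pm$ of $U$ are not real. The constants of the nearby parameters of $u_0$ are nonzero real multiples of $C_j^\pm+o(1)$, so they are not real either. This proves (a).

### 3.5 A non-real parameter implies blow-up

Now $u_0$ is fixed, and by reflection it suffices to find a zero of $\tau_\pm$ with $t>0$. If a large parameter is not real, call it $\alpha$; its velocity is positive. Otherwise take $\alpha=\alpha_0$, in which case all other parameters are real. Put $v=v(\alpha)$ and $x=vt+y$. Then
$$E(\alpha)=e^{\zeta},\qquad\zeta=-\alpha y+i\omega t,\qquad\omega=2|\alpha|^2\operatorname{Im}\alpha\ne0 .$$
Below, all limits are for $t\to+\infty$ and are uniform for bounded $y$. We shall construct a function $\Phi(y,t)$, continuous for large $t$, such that
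$$\Phi\to\Phi_\infty\ne0,\qquad\text{and}\qquad E(\alpha)\Phi=1\ \Longrightarrow\ \tau_\pm=0. \tag{3.5}$$

This suffices. The map $(y,t)\mapsto\zeta$ is a real-linear bijection. For an integer $m$ of large modulus and with the sign of $\omega$, the map $\zeta\mapsto2\pi im-\ln\Phi$ sends the closed unit disc around $2\pi im-\ln\Phi_\infty$ into itself. By Brouwer's theorem it has a fixed point. There $\tau_\pm=0$, and Lemma 1 gives blow-up.

**The case $v\ge0$.** Write $H_+=H'+H_\alpha$, where $H_\alpha$ is the rank-one term belonging to $\alpha$, and $H'=H_{\rm fast}+H_{\rm slow}+H_{\rm rad}$. The other parameters are sorted by comparing their velocities with $v$. Clearly $\|H_{\rm slow}\|\to0$.

Let $B(z)=\prod(z-\alpha')/(z+\alpha')$, taken over the faster parameters with multiplicity. The kernel $\mathcal N$ of $H_{\rm fast}$ consists of the functions vanishing at the zeros of $B$, with multiplicity. Its range $\mathcal V$ consists of the proper rational functions with the denominator of $B$. Counting zeros shows that $H^2=\mathcal N\oplus\mathcal V$.

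Since $E^{-1}$ is exponentially small near the faster parameters, the inverse of $H_{\rm fast}|_{\mathcal V}$ tends to zero. Thus $(1+H_{\rm fast})^{-1}$ converges in norm to the projection $\Pi$ onto $\mathcal N$ along $\mathcal V$. If $v>0$, then $\|H_{\rm rad}\|\to0$ as in Theorem 1, so $(1+H')^{-1}\to\Pi$.

If $v=0$, then $\alpha=\alpha_0$ and $R_+(0)=-1$. The faster parameters are real, so $\Pi$ is orthogonal. Approximate $1+R_+(i\xi)e^{-i\xi y}$ uniformly by smooth functions that vanish near $0$ and are constant near infinity. Integration by parts then gives $\|H_{\rm rad}+A_t\|\to0$, where $A_t$ has the kernel
$$(3t)^{-1/3}\operatorname{Ai}\big((s+s')/(3t)^{1/3}\big).$$
The $A_t$ are unitary dilations of one compact operator, so they tend to zero strongly. Also
$$\|A_t\|^2\le\int_0^\infty s\operatorname{Ai}(s)^2ds=\frac1{6\sqrt3\,\pi}<1 .$$
The Neumann series shows that $(1+H')^{-1}\to\Pi$ strongly.

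In both cases let $e_\alpha=1/(z+\alpha)$. By the formula for a rank-one perturbation, $\tau_+=0$ exactly when $E(\alpha)\Phi=1$, with
$$\Phi=-\operatorname{Res}_\alpha R_+\cdot\big[(1+H')^{-1}e_\alpha\big](\alpha).$$
The function $\Pi e_\alpha$ is a nonzero multiple of $B(z)/(z+\alpha)$, which does not vanish at $\alpha$. This proves (3.5).

**The case $v<0$.** Here the small soliton travels inside the radiation. We prove (3.5) in appendix B, which completes the proof of Theorem 2. ∎

## 4 Conclusions

For the explicit solutions of [1], reality of the charges is a property to be explained. For their perturbations, reality of the solitonic charges is the condition under which the solution exists for all time. $\mathcal{PT}$-symmetry enforces this condition near nondegenerate multi-solitons, but it is not necessary. When the spectrum stays real, the displacement law of [1] persists, with a correction from the radiation.

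Three questions remain open.

- We have not treated the sector excluded by (3.1), where zeros of $D$ can reach the continuous spectrum.
- For degenerate $U$ we have not decided the case of non-real parameters that are multiple or share a velocity. This includes the splitting of a double parameter into a conjugate pair.
- For the global solutions we give no asymptotics or uniform bounds in the region $x/t<c$.

## A Proof of Lemma 2

Denote the deformed data by $R$. The Fredholm expansion and Cauchy's determinant give
$$\det(1+H_{\rm sol})=\sum_k\frac1{k!}\oint\prod_{a<b}\Big(\frac{z_a-z_b}{z_a+z_b}\Big)^2\prod_{a=1}^k\frac{R(z_a)E(z_a)}{2z_a}\frac{dz_a}{2\pi i}.$$
Sort the terms by the number $k_l$ of variables on the $l$-th circle. Let $p_l$ be the monic polynomial of degree $n_l$ whose roots are the poles inside that circle. Modulo the $p_l(z_a)$, a Vandermonde determinant of size greater than $n_l$ vanishes. Hence $k_l\le n_l$.

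**Circles with $|x_0/t-\alpha_l^2|\ge d_0$.** If $\alpha_l^2<x_0/t$, then $E$ is exponentially small on the circle and only $k_l=0$ matters.

If $\alpha_l^2>x_0/t$, multiplication by $E$ modulo $p_l$ is an $n_l\times n_l$ matrix with exponentially small inverse. The integral over $k_l$ variables is a bounded combination of its minors of order $k_l$. By Jacobi's formula for the minors of an inverse, those with $k_l<n_l$ are exponentially small relative to the determinant.

For $k_l=n_l$ the integral evaluates the remaining symmetric factors at the poles $\alpha'$. This produces $\tau_*=\text{const}\cdot\prod E(\alpha')$, with a constant bounded away from $0$ and $\infty$. It also produces a factor $\prod\big(\frac{z-\alpha'}{z+\alpha'}\big)^2$ for each remaining variable $z$.

**The remaining circle.** Drop the index $j$ and use the coordinate
$$\zeta=z^3-\alpha^3-(z-\alpha)x_0/t,\qquad p:=\zeta'(\alpha)=3\alpha^2-x_0/t>0 .$$
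Then $E=e^{\alpha^3t-\alpha x}e^{t\zeta}e^{-(z-\alpha)(x-x_0)}$, and the poles lie at real points $\lambda_1,\dots,\lambda_n=O(\Lambda)$. Let $\nu_i(\zeta)=\prod_{l\le i}(\zeta-\lambda_l)$, and let $V$ be the Vandermonde determinant of the $\zeta_a$. The term with $k$ variables is $\tau_*e^{k(\alpha^3t-\alpha x)}J_k[\Psi]$, where
$$J_k[\Psi]=\frac1{k!}\oint\Psi\,V^2\prod_{a=1}^k\frac{e^{t\zeta_a}}{\nu_n(\zeta_a)}\frac{d\zeta_a}{2\pi i}.$$
Here $\Psi$ is symmetric, holomorphic and uniformly bounded. Collecting the factors at $\zeta=0$ gives
$$\Psi(0)=(C^+)^k(2\alpha p)^{k(n-k)}+O(\Lambda). \tag{A.1}$$

We claim that there are $Z_k>0$ such that, for every bounded symmetric holomorphic $\Psi$,
$$J_k[\Psi]=(-1)^{k(k-1)/2}Z_k\big(\Psi(0)+O(q\sup|\Psi|)\big). \tag{A.2}$$

For a $k$-element set $I\subset\{0,\dots,n-1\}$ put $V_I=\det[\nu_i(\zeta_a)]_{i\in I}$. Then $V=V_{\{0,\dots,k-1\}}$. Since $\zeta\nu_i=\lambda_{i+1}\nu_i+\nu_{i+1}$, we have, modulo the $\nu_n(\zeta_a)$,
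$$\Big(\sum_a\zeta_a\Big)V_I\equiv\mu_IV_I+\sum_{I\to I'}V_{I'}.$$
Here $\mu_I=O(\Lambda)$ is real, and $I\to I'$ means that one element is raised by one. It follows that $e^{t\sum\zeta_a}V\equiv\sum_IZ_I(t)V_I$, where $Z_I$ is a sum, over the chains leading from $\{0,\dots,k-1\}$ to $I$, of positive terms
$$t^m\int_{\rm simplex}e^{t\sum\sigma_i\mu_{I_i}}d\sigma .$$
The number $m$ is the length of the chain.

In particular $Z_I(s)\ge(s/t)^me^{-C\Lambda(t-s)}Z_I(t)$ for $0\le s\le t$. If $I\to I'$, then
$$Z_{I'}(t)\ge\int_{t-1/(2q)}^te^{\mu_{I'}(t-s)}Z_I(s)\,ds\ge\frac cq\,Z_I(t).$$
Let $Z_k$ be the coefficient of the last set $\{n-k,\dots,n-1\}$. Every other $Z_I$ is then $O(q)Z_k$. For the last set and $\Lambda=0$, the remaining integral is
$$\frac1{k!}\oint\Psi V^2\prod_a\zeta_a^{-k}\frac{d\zeta_a}{2\pi i}=(-1)^{k(k-1)/2}\Psi(0),$$
and for general $\Lambda$ it changes by $O(\Lambda)$. This proves (A.2). The same bound controls the exponentially small terms discarded above.

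Now put $y_k=(2\alpha p)^{n+1-2k}Z_k/Z_{k-1}$. By (A.1) and (A.2),
$$\det(1+H_{\rm sol})=\tau_*\sum_{k=0}^nY_1\cdots Y_k\,(1+O(q)).$$
The $J_k[1]$ are Hankel determinants of moments, so the Desnanot–Jacobi identity gives
$$J_{k+1}[1]\,J_{k-1}[1]=J_k[1]\,J_k\big[(\textstyle\sum\zeta_a)^2\big]-J_k\big[\textstyle\sum\zeta_a\big]^2=O(q)Z_k^2 .$$
Thus $Y_{k+1}/Y_k=O(q)$, and the first formula of the lemma follows.

For $\Lambda=0$ the chains are the standard Young tableaux of a $k\times(n-k)$ rectangle. The hook length formula gives
$$Z_k=t^{k(n-k)}\prod_{i=0}^{k-1}\frac{i!}{(n-1-i)!},$$
which yields the stated $y_k$.

Finally, $s_1\cdots s_k$ is the supremum of $|\det\langle H_{\rm sol}f_a,g_b\rangle|$ over orthonormal systems. This determinant is the same multiple integral, with Cauchy's determinant replaced by $\det[f_a(z_b)]\det[g_a^\sharp(z_b)]$. That product is uniformly bounded near the discs and divisible by the squared Vandermonde determinant of each group of variables. The same upper bounds therefore apply, and they give the second formula. ∎

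## B A soliton inside the radiation

Let $\alpha=\alpha_0$ and $v<0$. We remove the pole at $\alpha$ by a Darboux transformation. We then approximate the remaining problem using the scalar factorisation of Deift and Zhou [17]. Lemma 3 makes local models at the stationary points unnecessary.

**Removing the pole.** Put $\rho=R_-\,(\alpha-z)/(\alpha+z)$ on $i\mathbb R$ and near the large parameters. Since $\rho\tilde\rho=R_-\tilde R_-$, the function $\rho$ satisfies (3.4) with $\gamma=+\alpha$, and Lemma 3 applies to it.

On the circles around the large parameters $E^{-1}\to0$. As in section 3.4, the homogeneous problem (2.3) with the lower sign and data $\rho$ has only the zero solution for large $t$. The operator is compact, so the problem with $\kappa=1$ has a unique solution $(M,G)$, which is continuous in $(y,t)$.

The nonzero function $f_0=M/(\alpha+z)\in H^2$ satisfies $\tilde f_0+R_-E^{-1}f_0=G/(\alpha-z)$. It solves the original homogeneous problem if the residues at $\alpha$ match, that is, if
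$$E(\alpha)\Phi=1,\qquad\Phi=-\frac{2\alpha\,G(\alpha)}{c_0^-\,M(\alpha)} .$$
It remains to show that $M(\alpha)$ and $G(\alpha)$ have nonzero limits.

**An approximate solution.** Let $\xi_0=\sqrt{-v/3}$. Let $1_{\rm in}$ and $1_{\rm out}$ be the indicators of $|\xi|<\xi_0$ and $|\xi|>\xi_0$, and let $P$ be the orthogonal projection of $L^2(i\mathbb R)$ onto $H^2$. The phase of $E^{-1}$ has derivative $t(v+3\xi^2)+y$. Integration by parts and density give, for every $g\in L^2$,
$$(1-P)(1_{\rm in}gE^{-1})\to0,\qquad(1-P)(1_{\rm out}gE)\to0\qquad\text{in }L^2. \tag{B.1}$$
On an open interval where the projected function vanishes, these Cauchy integrals are locally bounded holomorphic functions. There they tend to zero locally uniformly with all derivatives.

By (3.4), $1-\rho\tilde\rho=\xi^2(\xi^2+\alpha^2)^{-1}(1+O(\varepsilon))$. By (3.1), its principal logarithm $\ell$ is smooth for $\xi\ne0$ and satisfies $|\operatorname{Im}\ell|<\pi$. A restriction of this kind also appears for the nonlocal Schrödinger equation [18].

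Put $d=\exp[-P(1_{\rm out}\ell)]$, so that $d\tilde d\,(1-1_{\rm out}\rho\tilde\rho)=1$. At $\pm i\xi_0$ the functions $d^{\pm1}$ have power singularities of order at most $|\operatorname{Im}\ell(\xi_0)|/2\pi<1/2$. Hence $d^{\pm1}\in1+H^2$.

Define
$$n=-1_{\rm out}\tilde\rho\tilde d,\qquad M^a=d+P(nE)=d+nE+r_1,\qquad r_1=-(1-P)(nE).$$
Substitution gives
$$\tilde M^a+\rho E^{-1}M^a=\frac1d+1_{\rm in}\rho dE^{-1}+\tilde r_1+\rho E^{-1}r_1 .$$
Choose a smooth cutoff $\chi$, compactly supported in $|\xi|<\xi_0$ and equal to $1$ near $0$. Put
$$g_1=\chi\rho(d+r_1)E^{-1}+(1_{\rm in}-\chi)\rho dE^{-1}.$$
The right-hand side above equals $G^a+r$, where
$$G^a=\frac1d+Pg_1\in1+H^2,\qquad r=(1-P)g_1+\tilde r_1+(1-\chi)\rho E^{-1}r_1 .$$

The remainder $r$ tends to zero in $L^2$, and in $C^1$ near $\xi=0$. For the first part of $g_1$ this follows from integration by parts, since its amplitude has uniformly bounded derivatives. For the other terms it follows from (B.1) and the remark after it.

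Moving $r(0)/(1+z)$ from $r$ into $G^a$, we may therefore assume that
$$\|r\,(1+z)/z\|\to0. \tag{B.2}$$
By the Riemann–Lebesgue lemma, $M^a\to d$ and $G^a\to1/d$ locally uniformly in $\operatorname{Re}z>0$.

**The error.** Let $f=M-M^a\in H^2$, so that $G-G^a=\tilde f+\rho E^{-1}f+r$. Multiply by $hf^\sharp$ and integrate over the axis. The left-hand side contributes only residues at the large parameters, where $E^{-1}\to0$. Lemma 3 and (B.2) give
$$c\|f\|_*^2\le o(1)\,(1+\|f\|_*)\,\|f\|_* .$$
Thus $\|f\|_*\to0$. The principal parts of $G$ then tend to zero, and the $H^2$ part of $G-G^a$ tends to zero in $\|\cdot\|_*$. Hence $M(\alpha)\to d(\alpha)$ and $G(\alpha)\to1/d(\alpha)$. This proves (3.5), with $\Phi_\infty=-2\alpha/(c_0^-d(\alpha)^2)$. ∎
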